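# Radiative transfer in disordered photonic crystals down to the Ioffe–Regel limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transport theory of disordered photonic crystals rests on uncontrolled approximations, and its Bloch-mode form fails near a complete band gap. We address both problems for the scalar Helmholtz equation with weak Gaussian disorder and weak absorption in two and three dimensions. For an arbitrary regular profile of the dielectric function, we prove that the ladder approximation is asymptotically exact whenever one crossed diagram is small by a power of the disorder strength $\lambda$. The result holds in mean square over realizations, with a number of scattering events that grows as a power of $1/\lambda$. For a crystal we deduce the radiative transfer and diffusion equations. They remain valid near a non-degenerate gap edge down to the distance $\lambda^{4/(4-d)-\delta}$ from the disorder-shifted edge, for any $\delta>0$. This is the Ioffe–Regel scale up to an arbitrarily small power. In three dimensions the range can include frequencies inside the gap of the ideal crystal.

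## 1. Introduction

Light in real photonic crystals is multiply scattered by imperfections, yet retains clear signatures of the band structure [1]. The vicinity of a complete gap is of particular interest, because there even weak disorder is expected to localize light [2].

A transport equation for Bloch waves was obtained formally by Bal, Fannjiang, Papanicolaou and Ryzhik [3]. Erementchouk, Deych, Noh, Cao and Lisyansky [4] developed a multiple scattering theory for photonic crystals. They found that for weak disorder the field becomes an incoherent mixture of ideal modes with weights inversely proportional to the group velocity, and they derived radiative transfer and diffusion equations. Their derivation assumes a separation of scales and does not estimate the omitted diagrams. It also excludes the vicinity of a complete gap, which they identify as a problem of special interest.

Rigorous work has concentrated on translation-invariant backgrounds. Kinetic limits were proved in [5,6], and diffusion beyond the kinetic scale in [7,8]. The closest work to ours is by Black, Drogin and Hernández [9], who treat the resolvent of the lattice Anderson model at fixed non-critical energies. For that model much longer scales have recently been reached [10,11], and a proof of diffusion at fixed disorder has been proposed [12]. These results concern energies that stay away from the band edge as $\lambda\to0$. On the other side of the shifted edge, Elgart [13] proved localization in three dimensions beyond the distance $\lambda^{4-\delta}$.

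We obtain two results that, to our knowledge, go beyond this work. Theorem 1 justifies the ladder approximation in an arbitrary continuous medium, with no periodicity or homogeneity. Theorem 2 proves the transport picture of [4] from the wave equation and extends it to a gap edge. In three dimensions it reaches the same distance from the edge as [13], from the propagating side.

From [9] we take the use of self-consistent equations [14], Gaussian concentration, $\ell^p\to\ell^q$ bounds, and a resolvent comparison to pass below the scattering rate. Switching on disorder at a fixed averaged Green's function is a form of the characteristic flow of [15,11]. The comparison with free semicircular variables follows [16,17]. The new ingredient is that an inverse power of the $\ell^3$ norm of the Green's function is a globally Lipschitz function of the disorder. This replaces the dispersive estimates used in [9], and it does not deteriorate at a band edge.

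## 2. Multiple scattering in a medium with an arbitrary regular profile

Let $d=2$ or $3$. Divide space into the cells of a Bravais lattice of unit cell volume. Cells are labelled by lattice vectors $a,b,c$, and $\chi_a$ is the indicator of cell $a$. The field obeys

$$\nabla^2\psi+[\omega^2(\epsilon+\delta\epsilon)+i\eta\epsilon]\psi=-\epsilon\varphi. \tag{1}$$

Here $\epsilon$ is real, measurable, and bounded above and below by positive constants. It need not be periodic until Section 3.3. The constant $\eta>0$ describes absorption. We work in $L^2(\epsilon\,dr)$, and the source $\varphi$ is a unit vector supported in cell $0$.

The disorder is

$$V=\frac{\omega^2\delta\epsilon}{\epsilon}=\lambda\sum_a\xi_au_a, \tag{2}$$

where the $\xi_a$ are independent standard Gaussian variables. Each $u_a$ is real, vanishes outside cell $a$, and satisfies $|u_a|\le1$. This includes the size-dispersion model of [4]. The profiles may vary or vanish, so the disordered region can have any shape.

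Put $H_0=-\epsilon^{-1}\nabla^2$, $L=H_0-\omega^2-i\eta$ and $G=(L-V)^{-1}$, so that $\psi=G\varphi$. Since $V$ grows at most logarithmically, $H_0-V$ is essentially self-adjoint. For an operator $X$ we write $X_{ab}=\chi_aX\chi_b$, $\|X\|$ for its norm, and $|X|$ for its Hilbert–Schmidt norm. For $d\le3$, $|(H_0+1)^{-1}\chi_a|$ is bounded uniformly in $a$. An operator is *reciprocal* if it is symmetric for the bilinear form $\int\epsilon fg$.

Define

$$S[X]=\lambda^2\sum_au_aXu_a. \tag{3}$$

The self-consistent Dyson equation and the ladder sum are

$$M=(L-S[M])^{-1},\quad \operatorname{Im}M\ge0;\qquad \mathcal R[F]=\sum_{n\ge0}\mathcal K^n[M^*FM], \tag{4}$$

where $\mathcal K[X]=M^*S[X]M$. The ladder prediction for a quadratic observable $\langle\psi,F\psi\rangle$ is $\langle\varphi,\mathcal R[F]\varphi\rangle$.

A Fock-space representation makes (4) stable under perturbations. Let $\mathfrak F$ have an orthonormal basis of finite words in the cell labels, and let $\Omega$ be the empty word. Let $s_a$ be the operator that adds $a$ on the left, plus its adjoint. Set

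$$\mathcal V=\lambda\sum_au_a\otimes s_a,\qquad \mathcal W\varphi=(L-\mathcal V)^{-1}(\varphi\otimes\Omega). \tag{5}$$

The supports of the $u_a$ are disjoint, so $\|\mathcal V\|\le2\lambda$. The next lemma holds for any bounded perturbation $L$ of $H_0$ with $\operatorname{Im}L\le-\eta$.

**Lemma 1.** *Let $\Sigma$ be bounded with $\operatorname{Im}\Sigma\ge0$. Put $M=(L-\Sigma)^{-1}$ and $\Delta=\Sigma-S[M]$, and suppose $\|\Delta\|\le\eta/2$. Then*

$$\mathcal W'\varphi=\sum_{n\ge0}\ \sum_{a_1,\dots,a_n}\lambda^nMu_{a_n}M\cdots u_{a_1}M\varphi\otimes(a_n\dots a_1) \tag{6}$$

*converges, the ladder sum built from this $M$ equals $\mathcal W'^*F\mathcal W'$, and*

$$\|\mathcal W'\varphi\|^2\le\frac2\eta\operatorname{Im}\langle\varphi,M\varphi\rangle,\qquad \|\mathcal W\varphi-\mathcal W'\varphi\|\le\frac{\|\Delta\|}{\eta}\|\mathcal W'\varphi\|. \tag{7}$$

*Proof.* We have

$$\operatorname{Im}M=M^*(\operatorname{Im}\Sigma-\operatorname{Im}L)M\ge\tfrac\eta2M^*M+\mathcal K[\operatorname{Im}M].$$

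Iteration gives convergence and the first bound. Orthogonality of the words gives the ladder sum. Substitution, word by word, gives $(L-\Delta-\mathcal V)\mathcal W'\varphi=\varphi\otimes\Omega$, which implies the second bound. ∎

The words with a given rightmost letter span a copy of $\mathfrak F$. Taking the Schur complement with respect to $\Omega$ therefore shows that the $\Omega$–$\Omega$ block of $(L-\mathcal V)^{-1}$ solves the Dyson equation. By Lemma 1 with $\Delta=0$, this solution is unique and $\mathcal R[F]=\mathcal W^*F\mathcal W$.

## 3. Transport in disordered photonic crystals

### 3.1. General formalism

The hypotheses of our first result are deterministic, and they are imposed at a single reference absorption $\eta_0$.

**Theorem 1.** *There is an absolute constant $\beta_0>0$ with the following property. Fix $\alpha\in(0,1)$ and bounds on $\epsilon,\epsilon^{-1},\omega$. Let $\lambda^{1/\alpha}\le\eta_0\le1$ and $\lambda^{1/\alpha}\le\vartheta\le\lambda^\alpha$. Suppose there is a bounded, reciprocal, cell-diagonal $\Sigma$ with $\operatorname{Im}\Sigma\ge0$ such that $M_0=(H_0-\omega^2-i\eta_0-\Sigma)^{-1}$ satisfies, for all $a$,*

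$$\lambda|M_0\chi_a|\le\beta_0,\qquad \lambda^4\sum_b|(M_0)_{ba}|^3\le\vartheta\eta_0,\qquad \|\Sigma-S[M_0]\|\le\vartheta\eta_0. \tag{8}$$

*Let $\eta=\eta_0/A$ with $1\le A\le\vartheta^{-1/80}$. For small $\lambda$ and every deterministic $F$ with $\|F\|\le1$,*

$$\Big(\mathbb E\big|\langle\psi,F\psi\rangle-\langle\varphi,\mathcal R[F]\varphi\rangle\big|^2\Big)^{1/2}\le C\lambda^{-2}A^9\vartheta^{1/8}. \tag{9}$$

The first condition says that the albedo is small at $\eta_0$. The second bounds the lowest crossed self-energy diagram. The third says that $\Sigma$ approximately solves the Dyson equation.

In our applications $\eta_0$ is a fixed multiple of the scattering rate. Then $\|\psi\|^2$ is of order $A\lambda^{-2}$, and $A$ is of the order of the number of scattering events before absorption. Averaging and taking the supremum over $F$ also shows that the ladder approximates the field–field correlation function, viewed as a density matrix, in trace norm.

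### 3.2. The field–field correlation function

We now prove Theorem 1. Appendix A reduces it to the case where $V$ and $S$ involve only a set $\Lambda$ of polynomially many cells, polynomial meaning in $1/\lambda$. Outside $\Lambda$ the disorder is replaced by $\Sigma$, which we include in $L$.

An event is *overwhelming* if its complement has probability $O(\lambda^n)$ for every $n$. All norms below are bounded by polynomials in $1/\lambda$ and $\max_\Lambda|\xi_a|$. Such complements therefore contribute $O(\lambda^n)$ to expectations, and we omit these terms.

For a vector or a Hilbert–Schmidt operator $f$, put $\|f\|_p=(\sum_b|\chi_bf|^p)^{1/p}$. The sum runs over all cells if $p=2$ and over $\Lambda$ otherwise. Define

$$T=\max_{a\in\Lambda}\|G\chi_a\|_3^3,\qquad \theta(G)=\frac{\lambda^4T}{\eta},\qquad \beta(G)=\lambda\max_{a\in\Lambda}\|G\chi_a\|_2. \tag{10}$$

Reciprocity and the Ward inequalities $\operatorname{Im}G\ge\eta G^*G$, $\operatorname{Im}G\ge\eta GG^*$ give, for both $G$ and $G^*$,

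$$\|G\|_{6/5\to6}\le T^{1/3},\quad \|G\|_{2\to6}\le\frac{T^{1/6}}{\eta^{1/2}},\quad \|G\|_{3/2\to6}\le\frac{T^{1/4}}{\eta^{1/4}},\quad \|G\|_{2\to3}\le\frac{T^{1/12}}{\eta^{3/4}}. \tag{11}$$

The first bound is Young's inequality for a kernel with $\ell^3$ rows and columns. The second is dual to $\|G^*f\|_2^2\le\eta^{-1}|\langle f,Gf\rangle|\le\eta^{-1}T^{1/3}\|f\|_{6/5}^2$. The last two follow by interpolation among these and $\|G\|\le1/\eta$.

Write $\partial_c=\partial/\partial\xi_c$, so that $\partial_cG=\lambda Gu_cG$, and let $\nabla$ be the gradient in $\xi$. By duality and Hölder's inequality,

$$\begin{aligned}\big|\nabla\|G\chi_a\|_3\big|&\le\lambda\|G^*\|_{3/2\to6}\|G\chi_a\|_3\le\theta^{1/4}\|G\chi_a\|_3,\\ \lambda\big|\nabla\|G\chi_a\|_2\big|&\le\lambda^2\|G^*\|_{2\to6}\|G\chi_a\|_3\le\theta^{1/2}.\end{aligned} \tag{12}$$

The first line gives $|\nabla\theta|\le3\theta^{5/4}$ almost everywhere. Hence **$\theta^{-1/4}$ is a 1-Lipschitz function of $\xi$**.

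We use three standard Gaussian facts [18].

- (G1) If $f$ is 1-Lipschitz, then $\mathbb P(|f-\operatorname{median}f|>r)\le2e^{-r^2/2}$.
- (G2) For Hilbert-space-valued $f$ and $p\ge2$, $\mathbb E|f-\mathbb Ef|^p\le C_p\mathbb E(\sum_c|\partial_cf|^2)^{p/2}$.
- (G3) $\mathbb E[fh]-\mathbb Ef\,\mathbb Eh=\sum_c\mathbb E'[\partial_cf(\xi)\,\partial_ch(\xi')]$. Here $\xi'$ is a copy of $\xi$ with correlation $s$, and $\mathbb E'$ includes an average over $s\in[0,1]$.

Bars denote expectations, and $G'=G(\xi')$. Gaussian integration by parts and (G3) give

$$\mathbb E[VG]=S[\bar G]\bar G+\mathbb E'[ZG],\qquad Z_{ac}=\lambda^4u_aG'_{ac}u_cG'_{ca}u_aG_{ac}u_c. \tag{13}$$

By Schur's test and Hölder's inequality, $\|Z\|\le\eta\,\theta(G')^{2/3}\theta(G)^{1/3}$. Appendix A combines these facts to prove the following bound.

**Lemma 2.** *At absorption $\eta=\eta_0/A$, with overwhelming probability, $\beta(G)\lesssim A$ and $\theta(G)\lesssim\theta_1:=A^4\vartheta^{1/4}$.*

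*The Dyson equation.* Put $\tilde M=(L-S[\bar G])^{-1}$. By (13), $\bar G=\tilde M+\tilde M\,\mathbb E'[ZG]$. Consequently

$$|(\bar G-\tilde M)\chi_a|\lesssim\frac{\theta_1A}{\lambda},\qquad |\tilde M\chi_a|\lesssim\frac A\lambda,\qquad \|S[\bar G]-S[\tilde M]\|\lesssim A^2\theta_1\eta. \tag{14}$$

Thus Lemma 1 applies to $\tilde M$. Call its vector $\tilde{\mathcal W}\varphi$ and its ladder sum $\tilde{\mathcal R}$.

*The Bethe–Salpeter equation.* Let $R=G^*FG$, so that $\partial_cR=\lambda(G^*u_cR+Ru_cG)$. Insert $G=\tilde M+G(V-S[\bar G])\tilde M$ in its last factor. Integration by parts gives $\mathbb E[RV]=\mathbb E[G^*S[R]+RS[G]]$. Applying (G3) to these two products, we obtain

$$\bar R=\bar G^*(F+S[\bar R])\tilde M+\mathbb E'[RZ_1+G^*Z_2]\tilde M, \tag{15}$$

where

$$\begin{aligned}(Z_1)_{cb}&=\lambda^4u_cG_{cb}u_bG'_{bc}u_cG'_{cb}u_b,\\ (Z_2)_{cb}&=\lambda^4u_c\big[R_{cb}u_bG'_{bc}u_cG'_{cb}+(G^*)_{cb}u_b\big((G'^*)_{bc}u_cR'_{cb}+R'_{bc}u_cG'_{cb}\big)\big]u_b.\end{aligned}$$

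As before, $\|Z_1\|\lesssim\eta\theta_1$. Rows and columns of $R$ have $\ell^3$ norm at most $\|G^*\|_{2\to3}\beta(G)/\lambda$. Schur's test and (11) then give $\|Z_2\|\lesssim A\theta_1^{3/4}$. We also have $\|\chi_aR\|\lesssim A/(\lambda\eta)$ and $\|S[\bar R]\|\lesssim A^2$. Replacing $\bar G^*$ by $\tilde M^*$ with (14), we find for $a\in\Lambda$

$$\bar R_{aa}=\big(\tilde M^*(F+S[\bar R])\tilde M\big)_{aa}+Y_a,\qquad \|Y_a\|\lesssim\lambda^{-2}A^4\theta_1^{3/4}. \tag{16}$$

The map $S$ sees only diagonal blocks, so (16) can be iterated. The remainder tends to zero weakly, because the ladder sum for $F=1$ converges. With $Y=\bigoplus_aY_a$,

$$\langle\varphi,\bar R\varphi\rangle=\langle\varphi,\tilde{\mathcal R}[F+S[Y]]\varphi\rangle+\langle\varphi,Y_0\varphi\rangle. \tag{17}$$

Here $\|S[Y]\|\lesssim A^7\vartheta^{3/16}=o(1)$. Taking $F=1$ in (17) first gives $\|\tilde{\mathcal W}\varphi\|^2\lesssim A^2\lambda^{-2}$.

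For general $F$, the terms containing $Y$ are then $O(\lambda^{-2}A^9\vartheta^{3/16})$. By (7) and (14), replacing $\tilde{\mathcal R}$ by $\mathcal R$ costs $O(\lambda^{-2}A^8\vartheta^{1/4})$.

*Fluctuations.* By (11),

$$|\nabla\langle\psi,F\psi\rangle|\le2\lambda\|\psi\|_3\|G^*\|_{2\to6}\|\psi\|_2\lesssim\lambda^{-2}A\theta_1^{1/2}=\lambda^{-2}A^3\vartheta^{1/8}.$$

Together with (G2), this proves (9). ∎

The criterion can also be checked on the ideal medium alone.

**Corollary 1.** *Let $G_0=(H_0-\omega^2-i\eta_0)^{-1}$ satisfy, for all $a$,*

$$\lambda^2\|(G_0)_{aa}\|\le\eta_0/8,\qquad \lambda|G_0\chi_a|\le\beta_0/2,\qquad \lambda^4\sum_b|(G_0)_{ba}|^3\le\vartheta^4\eta_0.$$

*Then (8) holds with $8\vartheta$ in place of $\vartheta$, for every choice of the profiles $u_a$.*

*Proof.* Take the exact self-consistent $\Sigma$, which is reciprocal by uniqueness. Increase the coupling continuously from zero, and use $M_0=G_0+G_0\Sigma M_0$. While $\|\Sigma\|\le\eta_0/2$, this identity gives $\lambda|M_0\chi_a|\le\beta_0$. It then gives $\|\Sigma\|\le\eta_0/8+\beta_0^2\|\Sigma\|/2\le\eta_0/4$, since we may take $\beta_0\le1/4$. The bound therefore persists up to coupling $\lambda$. The last inequality in (11), applied to $G_0$ on all cells, gives $\|M_0\chi_a\|_3\le2(\vartheta\eta_0/\lambda^4)^{1/3}$. ∎

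### 3.3. The radiative transfer equation

Now let $\epsilon$ be periodic, and let the $u_a$ be translates of one profile $u$. Let $E(k)$ be a band of $H_0$, in units of $\omega^2$. Its Bloch modes $\Psi_k$ are normalized on one cell, and $P_k$ is the projection on $\Psi_k$. We consider two cases.

**(R) A regular frequency.** A value $E_0>0$ in the spectrum is fixed. At each point of its equifrequency surface the eigenvalue is simple and $\nabla E\ne0$. No open piece of the surface lies in a hyperplane. We put $\kappa=1$.

**(E) A gap edge.** The upper end $E_*>0$ of a complete gap is attained only at finitely many points $k_1,\dots,k_n$, called valleys. There the eigenvalue is simple, and

$$E(k)=E_*+(k-k_j)\cdot\mathsf B_j(k-k_j)+O(|k-k_j|^3),\qquad \mathsf B_j>0.$$

The valleys are related by time reversal and by symmetries that preserve $\epsilon$ and the family $\{u_a\}$. We put $E_0=E_*+\kappa^2$, with $0<\kappa\le\kappa_0$ and $\kappa_0$ a small constant.

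The scales of the scattering rate and the mean free path, and the inverse Ioffe–Regel parameter, are

$$\Gamma_0=\lambda^2\kappa^{d-2},\qquad \ell=\kappa/\Gamma_0,\qquad g=(\kappa\ell)^{-1}=\lambda^2\kappa^{d-4}. \tag{18}$$

We evaluate the Born self-energy at $E_0$, rather than at the driving frequency:

$$\Sigma=S[(H_0-E_0-i0)^{-1}]. \tag{19}$$

Let $\Sigma_0$ be its block in cell $0$. In case (R) take $\omega^2=E_0$. In case (E) take

$$\omega^2=E_*+\kappa^2-\operatorname{Re}\langle\Psi_{k_j},\Sigma_0\Psi_{k_j}\rangle, \tag{20}$$

which by symmetry does not depend on $j$. Thus $\kappa^2$ is the distance from the shifted edge.

On the surface $E(k)=E_0$ define

$$v=\nabla E,\qquad d\nu=\frac{dS}{(2\pi)^d|v|},\qquad w(k,k')=\langle\Psi_k,u\Psi_{k'}\rangle.$$

The collision operator is

$$\mathcal CI(k)=2\pi\lambda^2\int|w(k,k')|^2[I(k)-I(k')]\,d\nu(k').$$

Its loss rate is $2\Gamma(k)$, where $\Gamma(k)=\pi\lambda^2\int|w(k,k')|^2d\nu(k')$. The radiative transfer equation reads

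$$(2\eta+\mathcal C+v\cdot\nabla_x)I(x,k)=2\pi|\langle\Psi_k,\varphi\rangle|^2\delta(x). \tag{21}$$

Write $\hat I(Q,k)=\int e^{iQ\cdot x}I(x,k)\,dx$. Let $\psi_a$ be the field in cell $a$, translated to cell $0$.

**Theorem 2.** *In either case there is $c>0$ with the following property. Fix $\alpha,Q_0>0$, and suppose that*

$$g\le\lambda^\alpha,\qquad \Gamma_0g^c\le\eta\le\Gamma_0,\qquad |Q|\ell\le Q_0.$$

*For small $\lambda$, uniformly in $\kappa$, and for every operator $F_0$ on a cell with $\|F_0\|\le1$,*

$$\sum_ae^{iQ\cdot a}\langle\psi_a,F_0\psi_a\rangle=\int\hat I(Q,k)\langle\Psi_k,F_0\Psi_k\rangle\,d\nu(k)+O(\lambda^{-2}g^c), \tag{22}$$

*with the error measured in root mean square over the disorder.*

At an edge, $g\le\lambda^\alpha$ means $\kappa^2\ge\lambda^{2-\alpha}$ for $d=2$ and $\kappa^2\ge\lambda^{4-2\alpha}$ for $d=3$.

For the proof, let $M=(L-\Sigma)^{-1}$, with Bloch fibres $M(k)$. Normalize $dk$ to total mass one. On operators acting in a single cell define

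$$\mathcal K_Q[X]=\int M(k+Q)^*XM(k)\,dk,\qquad \mathcal K_Q^0[X]=\int\frac{2\pi P_kXP_k}{2\eta+2\Gamma(k)-iv\cdot Q}\,d\nu(k).$$

Put $\mu=\ln(1/\lambda)$. The following estimates are proved in Appendix B.

**Lemma 3.** *Let $\eta_0=C_1\Gamma_0$ with $C_1$ a large constant, and let $\Gamma_0g^{1/4}\le\eta\le\eta_0$. There is $c_1\in(0,1/2)$ such that:*

1. $\|\Sigma-S[M]\|\lesssim\Gamma_0g\mu^2$ and $\|\operatorname{Im}M_{00}\|\lesssim\kappa^{d-2}$.
2. *At $\eta=\eta_0$, $\lambda|M\chi_0|\le\beta_0/2$ and $\lambda^4\sum_a|M_{a0}|^3\le g^{c_1}\Gamma_0$.*
3. *With $A=\eta_0/\eta$ and $|Q|\ell\le Q_0$, $\|\mathcal K_Q-\mathcal K_Q^0\|\lesssim\lambda^{-2}A^2g^{1/4}$.*

*Proof of Theorem 2.* Parts 1 and 2 verify (8) with $\vartheta=g^{c_1}$. Apply Theorem 1 to the operator $F$ that acts as $e^{iQ\cdot a}F_0$ in cell $a$. By Lemma 1 and part 1, we may replace $\mathcal R[F]$ by the ladder sum built from $M$, at a cost $O(\lambda^{-2}A^2g\mu^2)$.

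The diagonal blocks of this sum are $e^{iQ\cdot a}R_0$, where

$$R_0=\mathcal K_Q[F_0+\lambda^2uR_0u],\qquad \|R_0\|\lesssim A\lambda^{-2}.$$

The bound follows from (7). The same equation with $\mathcal K_Q^0$ has the solution

$$R^0=2\pi\int P_kJ(k)\,d\nu,\qquad (2\eta+\mathcal C-iv\cdot Q)J=\langle\Psi_k,F_0\Psi_k\rangle.$$

Since the collision kernel is symmetric, $\langle\varphi,R^0\varphi\rangle$ is the integral in (22).

By the maximum principle, $(2\eta+\mathcal C-iv\cdot Q)^{-1}$ has norm at most $1/(2\eta)$ on bounded functions. The total mass of $\nu$ is $O(\kappa^{d-2})$. Hence the map $X\mapsto X-\mathcal K_Q^0[\lambda^2uXu]$ has an inverse of norm $O(A)$. Part 3 gives $\|R_0-R^0\|\lesssim\lambda^{-2}A^4g^{1/4}$. All errors are $O(\lambda^{-2}g^c)$ if $c=c_1/81$. ∎

In case (R), the estimates of Appendix B with $\Sigma=0$ also verify Corollary 1. The ladder approximation therefore holds for a disordered region of any shape inside the crystal.

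### 3.4. The diffusion equation

Assume that $\mathcal C\ge c_0\Gamma_0$ on functions of zero mean in $L^2(\nu)$. In case (R) this holds if $\Gamma>0$ and the kernel $|w|^2$ is irreducible, because the gain term is compact. In case (E) it holds for small $\kappa_0$ if the non-zero entries $w(k_i,k_j)$ connect all valleys and do not all vanish. Indeed, the kernel converges uniformly to these entries as $\kappa\to0$.

Let $\langle\cdot\rangle_\nu$ denote the normalized average. Time reversal gives $\langle v\rangle_\nu=0$, so we can define

$$\mathsf D=\langle v\otimes\mathcal C^{-1}v\rangle_\nu. \tag{23}$$

The physical diffusion tensor is $\mathsf D/(2\omega)$.

**Corollary 2.** *Under the hypotheses of Theorem 2, put $y=(\eta/\Gamma_0)^{1/2}$ and let $|Q|\ell\le Q_0y$. Then, in root mean square,*

$$\sum_ae^{iQ\cdot a}\langle\psi_a,F_0\psi_a\rangle=\frac{2\pi\int|\langle\Psi_k,\varphi\rangle|^2d\nu}{2\eta+Q\cdot\mathsf DQ}\,\big\langle\langle\Psi_k,F_0\Psi_k\rangle\big\rangle_\nu+O\!\left(\frac{\kappa^{d-2}}{\eta}\,y\right). \tag{24}$$

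*Proof.* Split $\hat I=I_0+I_1$ and the source in (21) as $j_0+j_1$, into means and zero-mean parts. Let $B$ be the compression of $2\eta+\mathcal C-iv\cdot Q$ to functions of zero mean. Then

$$I_1=B^{-1}(j_1+iv\cdot Q\,I_0),\qquad 2\eta I_0-i\langle v\cdot Q\,I_1\rangle_\nu=j_0.$$

We have $|v\cdot Q|\lesssim\Gamma_0y$, $\|B^{-1}\|\lesssim1/\Gamma_0$ and $\|B^{-1}-\mathcal C^{-1}\|\lesssim y/\Gamma_0$. Elimination gives

$$I_0=\frac{j_0}{2\eta+Q\cdot\mathsf DQ}+O(y/\eta),\qquad I_1=O(y/\eta)\ \text{ in normalized }L^2(\nu).$$

Insert this in (22). ∎

The relative error $y$ can be made a positive power of $g$. Equation (24) is the diffusion law. Its local state is the mixture of Bloch modes with weights $1/|v|$ found in [4], but taken on the surface $E=E_0$.

By Kohler's variational principle [19],

$$n\cdot\mathsf Dn=\max_f\big(2\langle f\,v\cdot n\rangle_\nu-\langle f\,\mathcal Cf\rangle_\nu\big).$$

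The closure used in [4] keeps only functions linear in $v/|v|$. It therefore gives a lower bound on (23), which is exact only if $\mathcal C^{-1}v$ is of that form.

At an edge the tensor is explicit. Put

$$W=\sum_i|w(k_i,k_1)|^2,\qquad \bar{\mathsf B}=\frac1n\sum_j\mathsf B_j.$$

Up to relative errors $O(\kappa)$, the rate $\Gamma$ equals $\pi\lambda^2W\nu_1$, where the mass of one valley is

$$\nu_1=\frac{|S^{d-1}|\,\kappa^{d-2}}{2(2\pi)^d\sqrt{\det\mathsf B_1}}.$$

The integral of $v\,d\nu$ over each valley vanishes, so $\mathcal C^{-1}v=v/(2\Gamma)$ to the same accuracy. Also $\langle v\otimes v\rangle_\nu=4\kappa^2\bar{\mathsf B}/d$ to this accuracy. Hence

$$\mathsf D=\frac{\sqrt{\det\mathsf B_1}}{\lambda^2W}\,\bar{\mathsf B}\,(1+O(\kappa))\times\begin{cases}4\kappa^2,&d=2,\\ 8\pi\kappa/3,&d=3.\end{cases} \tag{25}$$

In three dimensions the mean free path remains of order $\lambda^{-2}$ throughout this range. Moreover, (20) becomes

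$$\omega^2=E_*+\kappa^2-\lambda^2(s_0+O(\kappa)),\qquad s_0=\langle u\Psi_{k_1},(H_0-E_*-i0)^{-1}u\Psi_{k_1}\rangle.$$

The constant $s_0$ is positive, for example, if $u$ is the indicator of a small ball around a point where $\Psi_{k_1}\ne0$. The Coulomb singularity of the Green's function then dominates.

When $s_0>0$, the frequencies with $\lambda^{4-2\alpha}\le\kappa^2\le s_0\lambda^2/2$ lie inside the gap of the ideal crystal. The ideal equifrequency surface at $\omega^2$ is empty, yet the light diffuses according to (24) and (25).

## 4. Conclusion

A power-law bound on one crossed diagram suffices to justify the ladder approximation in an arbitrary scalar medium. In a photonic crystal it yields the radiative transfer and diffusion equations for typical individual samples. These equations hold down to the Ioffe–Regel scale at a non-degenerate gap edge, up to an arbitrarily small power of $\lambda$, provided that the modes are taken at the shifted frequency.

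The results require Gaussian disorder and positive absorption, although absorption may be weaker than scattering by a power of $\lambda$. We have not treated zero absorption at fixed disorder, the critical window $\kappa\ell\sim1$, or the vector Maxwell equations.

## Appendix A. Bounds on the random Green's function

*Reduction to finitely many cells.* Let $\Lambda=\{|a|\le N\}$ with $N=\lambda^{-K}$. Let $G^\Lambda$ be the resolvent with $V$ replaced by $\Sigma$ outside $\Lambda$, and put $\psi^\Lambda=G^\Lambda\varphi$.

By (8), $\|\Sigma\|\lesssim1$. The commutator of a coordinate with $\Sigma$ is bounded, and its commutator with $H_0$ is of first order. Equation (1) bounds the spatial gradient of $\psi^\Lambda$. Commuting a smoothly truncated coordinate through $G^\Lambda$ therefore gives

$$\|\,|r|\psi^\Lambda\|\lesssim\eta^{-2}\Big(1+\max_\Lambda|\xi_a|\Big).$$

Now $\psi-\psi^\Lambda=G(V-\Sigma)\chi_{\Lambda^c}\psi^\Lambda$, and $\psi^\Lambda$ is independent of the disorder outside $\Lambda$. Thus

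$$\mathbb E\|\psi-\psi^\Lambda\|^2\lesssim\eta^{-6}N^{-2}\ln N.$$

The same argument applies to (5), where $\mathcal V$ is bounded. For a sufficiently large fixed $K$, both replacements are negligible in (9).

*Proof of Lemma 2 at $\eta_0$.* Let $L$ include $\Sigma\chi_{\Lambda^c}$, and set

$$G_t=\big(L-(1-t)\Sigma\chi_\Lambda-\sqrt t\,V\big)^{-1},\qquad 0\le t\le1.$$

At $t=0$ this is $M_0$. Inequalities (11) and (12) hold for every $t$. Put $T_0=\vartheta\eta_0/\lambda^4$, and suppose that

$$\mathbb P\big(\theta(G_t)\le9\vartheta,\ \beta(G_t)\le3\beta_0\big)\ge\tfrac12. \tag{A1}$$

We show that stronger bounds then hold overwhelmingly.

By (G1), applied to $\theta^{-1/4}$, we have $\theta(G_t)\le10\vartheta$ except with probability $O(e^{-c\vartheta^{-1/2}})$. On this event, by (12), the variables

$$x_a=\lambda\|G_t\chi_a\|_2/\beta_0,\qquad y_a=\|G_t\chi_a\|_3/T_0^{1/3}$$

have gradients $O(\vartheta^{1/4})$. Use (G2) with arbitrarily large $p$ and a union bound over $\Lambda$. All these variables then lie within $\vartheta^{1/8}$ of their means overwhelmingly. Combined with (A1), this gives $\beta(G_t)\le4\beta_0$ overwhelmingly.

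Next, (13) gives

$$\bar G_t-M_0=tM_0\,\mathbb E'\big[(S[\bar G_t]-\Sigma\chi_\Lambda+tZ)G_t\big]. \tag{A2}$$

Let $m=\|S[\bar G_t]-\Sigma\chi_\Lambda\|$. Taking diagonal blocks and using (8),

$$m\le\vartheta\eta_0+4\beta_0^2(m+10\vartheta\eta_0).$$

Thus $m\lesssim\vartheta\eta_0$ if $\beta_0\le1/4$. Substituting in (A2) and using (11) for $M_0$,

$$\lambda\|(\bar G_t-M_0)\chi_a\|_2\lesssim\vartheta,\qquad \|(\bar G_t-M_0)\chi_a\|_3\lesssim\vartheta^{3/4}T_0^{1/3}. \tag{A3}$$

For $p=2,3$, apply (G2) to each block:

$$\begin{aligned}\mathbb E\|(G_t-\bar G_t)\chi_a\|_p^p&\le C\,\mathbb E\sum_b\Big(\lambda^2\sum_{c\in\Lambda}|(G_t)_{bc}|^2|(G_t)_{ca}|^2\Big)^{p/2}\\ &\le C(4\beta_0)^p\,\mathbb E\|G_t\chi_a\|_p^p.\end{aligned}$$

The last step is Schur's test on $\ell^{p/2}$ for the kernel $\lambda^2|(G_t)_{bc}|^2$. Its column sums, and its row sums for $b\in\Lambda$, are at most $\beta(G_t)^2$.

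Choose $\beta_0$ so that $C(4\beta_0)^p\le4^{-p}$ for $p=2,3$. Together with (A3) and (8), this gives $\mathbb Ex_a,\mathbb Ey_a\le4/3+o(1)$. By concentration, $\theta(G_t)\le4\vartheta$ and $\beta(G_t)\le2\beta_0$ overwhelmingly.

For each realization, $\theta(G_t)$ and $\beta(G_t)$ are continuous in $t$. The set of $t$ satisfying (A1) is therefore closed, and by the strict improvement it is also open. It contains $0$, so the improved bounds hold at $t=1$.

*Passage to $\eta=\eta_0/A$.* Let $G^\circ$ be the resolvent at $\eta_0$. It commutes with $G$, and $G=G^\circ-i(\eta_0-\eta)G^\circ G$. Consequently $\|G\chi_a\|_2\le A\|G^\circ\chi_a\|_2$, and by (11),

$$\|G\chi_a\|_3\le\|G^\circ\chi_a\|_3+\eta_0\|G^\circ\|_{2\to3}\|G\chi_a\|_2\lesssim A\vartheta^{-1/4}T_0^{1/3}.$$

This gives $\beta(G)\lesssim A$ and $\theta(G)\lesssim A^4\vartheta^{1/4}$. ∎

## Appendix B. The averaged Green's function near the equifrequency surface

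We prove Lemma 3. Let $U$ be a small fixed neighbourhood of the surface in case (R), or of the valleys in case (E). Use $q=k$ in case (R) and $q=(k-k_j)/\kappa$ in case (E). Put $h=(E-E_0)/\kappa^2$.

Call the region $|h|\le h_0$, with $h_0$ small and fixed, the *shell*. There $|q|\lesssim1$, and $h$ is smooth with $|\nabla h|\gtrsim1$, uniformly in $\kappa$. In the rest of $U$, $|h|\gtrsim1+|q|^2$. We separate these regions by smooth cutoffs.

Let $f$ be smooth and supported in the shell. If $e$ is small in $C^2$ and $\operatorname{Im}e<0$, integration by parts gives

$$\int\frac{f\,dq}{h+e}=-\int\operatorname{div}\!\left(\frac{f\,\nabla h}{\nabla h\cdot\nabla(h+e)}\right)\ln(h+e)\,dq. \tag{B1}$$

The limit $e\to-i0$ shows that (19) exists, with

$$\|\Sigma_0\|\lesssim\lambda^2\mu,\qquad \operatorname{Im}\Sigma_0=\pi\lambda^2\int uP_ku\,d\nu=O(\Gamma_0).$$

If $\|e\|_{C^2}\le\delta$, then (B1) differs from that limit by $O(\delta\ln(1/\delta))$. To see this, integrate the logarithms separately on $|h|\le2\delta$, and bound their difference by $C\delta/|h|$ elsewhere.

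In $U$, the operator $H_0(k)-\Sigma_0$ has a simple eigenvalue and a spectral projection

$$\tilde E=E-\langle\Psi_k,\Sigma_0\Psi_k\rangle+O(\lambda^4\mu^2),\qquad \tilde P_k=P_k+O(\lambda^2\mu).$$

By analytic perturbation theory these estimates also hold for derivatives in $k$. Define $e$ by $\tilde E-\omega^2-i\eta=\kappa^2(h+e)$. Then

$$M(k)=\frac{\tilde P_k}{\kappa^2(h+e)}+O(1)\ \text{ in }U,\qquad M(k)=O(1)\ \text{ outside }U, \tag{B2}$$

in Hilbert–Schmidt norm. The bounded parts differ from those of $(H_0(k)-E_0)^{-1}$ by $O(\lambda^2\mu)$ in operator norm.

The choice (20) cancels the real shift at each valley. Since $\lambda^2/\kappa\le g$, we obtain $|e|\lesssim g\mu(1+|q|)$, and the derivatives of $e$ in $q$ are $O(g\mu)$. Furthermore,

$$-\kappa^2\operatorname{Im}e=\eta+\Gamma(k)+O(\Gamma_0g\mu^2)\ge\eta,$$

where $\Gamma(k)=\langle\Psi_k,\operatorname{Im}\Sigma_0\Psi_k\rangle$ also off the surface. The derivatives of this expression in $q$ are $O(\Gamma_0)$.

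*Part 1.* Compare $M_{00}=\int M(k)\,dk$ with $((H_0-E_0-i0)^{-1})_{00}$. Changing the projection and the bounded part costs $O(\lambda^2\mu^2)$. On the shell, (B1) gives an error $O(\kappa^{d-2}g\mu^2)$. Off the shell, the error is at most

$$C\kappa^{d-2}g\mu\int_{|q|\lesssim1/\kappa}(1+|q|)^{-3}dq\lesssim\kappa^{d-2}g\mu^2.$$

Since $\lambda^2\le g\kappa^{d-2}$, the total is $O(\kappa^{d-2}g\mu^2)$. Both assertions follow.

*Part 2.* Plancherel's identity and (B2) give

$$\lambda^2|M\chi_0|^2\le C(\Gamma_0/\eta+g),$$

with $C$ independent of $C_1$. This proves the first assertion for large $C_1$.

By the Hausdorff–Young inequality, the off-shell and bounded parts have cubed $\ell^3$ norm at most $C(\int|M(k)|^{3/2}dk)^2\lesssim\kappa^{2d-6}\mu^2$, the integral being taken over those parts. Their contribution to $\lambda^4\sum_a|M_{a0}|^3$ is $O(\Gamma_0g\mu^2)$.

For the shell part we use [20, Chapter VIII]. A real-analytic hypersurface with no open piece in a hyperplane is of finite type. Smooth compactly supported densities on it have Fourier transforms $O(|x|^{-\sigma})$ for some $\sigma\in(0,1]$. The proof, by van der Corput's lemma, is uniform under small smooth deformations. It therefore covers the level surfaces of $\operatorname{Re}(h+e)$ in both cases.

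On the level $\operatorname{Re}(h+e)=t$, the amplitude and its tangential derivatives are $O((|t|+g)^{-1})$. Integrating over $t$ bounds the shell kernel by

$$C\kappa^{d-2}\mu\,(1+\kappa|a|)^{-\sigma}.$$

Use this bound for $|a|\le r/\kappa$. For larger $|a|$, use it for one factor and Plancherel's identity for the other two. The shell contribution is then at most

$$C\Gamma_0\big(gr^d\mu^3+r^{-\sigma}\mu\big).$$

Taking $r=g^{-1/(d+\sigma)}$ proves the second assertion with $c_1=\sigma/[2(d+\sigma)]$.

*Part 3.* Put $s=\kappa^2\operatorname{Re}(h+e)$, and consider the thin shell $|s|\le\Gamma_0g^{-1/4}$. Shifting $k$ by $Q$ changes $s$ by $O(\Gamma_0)$ in the shell. By the Cauchy–Schwarz inequality, the complement of the thin shell contributes $O(\lambda^{-2}g^{1/4})$ to $\mathcal K_Q$. Inside it, terms containing the bounded part of (B2) contribute $O(A^{1/2}/\lambda)$.

A point of the thin shell lies within $O(g^{3/4})$, in the variable $q$, of a point $k'$ on the equifrequency surface. Up to relative errors $O(g^{3/4})$, the projections equal $P_{k'}$ and the volume element is $ds\,d\nu(k')$. Up to absolute errors $O(\Gamma_0g^{3/4})$, the two denominators are

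$$s-i\gamma\quad\text{and}\quad s+v(k')\cdot Q+i\gamma,\qquad \gamma=\eta+\Gamma(k').$$

These replacements cost $O(\lambda^{-2}A^2g^{3/4})$. Extending the integral over $s$ to the whole line costs $O(\lambda^{-2}g^{1/4})$. Finally,

$$\int\frac{ds}{(s+v\cdot Q+i\gamma)(s-i\gamma)}=\frac{2\pi}{2\gamma-iv\cdot Q},$$

which gives $\mathcal K_Q^0$. ∎
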